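# The entropy of nonhyperbolic homoclinic chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an oscillator with a homoclinic loop to a degenerate equilibrium of order $\nu\ge3$, under an arbitrary smooth periodic perturbation of size $\epsilon$. The perturbation may be dissipative and may destroy the equilibrium. We prove that the topological entropy near the loop has exact order $\epsilon^{(\nu-2)/(3\nu-2)}$ if and only if the Melnikov function changes sign. When this function is a sinusoid of zero mean, we also determine the leading coefficient, in terms of the entropy of the standard map. An analogous two-sided estimate holds for an equilibrium at infinity. For the Sitnikov problem it gives entropy of order $\epsilon^{3/5}$ in the layer around the parabolic orbits.

PACS no.: 05.45

*Keywords*: degenerate equilibrium, Melnikov function, topological entropy, standard map, Sitnikov problem.

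&nbsp;

Melnikov's criterion turns a simple zero of an explicit integral into a horseshoe, provided that the homoclinic loop is attached to a hyperbolic saddle. Cicogna and Santoprete [1] (see also [2]) studied a loop attached to a degenerate equilibrium of order $\nu$. They obtained infinitely many intersections of the two sets asymptotic to the equilibrium, for perturbations $\epsilon_1x^{n_1}\sin\omega t+\epsilon_2\dot x^{n_2}$ with $n_1>\nu-2$ and $n_2>2(\nu-2)/\nu$. These conditions exclude an ordinary external force and, when $\nu\ge4$, linear friction. The existence of a horseshoe was left open there.

The asymptotic sets of such points are studied in depth in [3–5]. Crossings of invariant manifolds are known to produce horseshoes in several nonhyperbolic situations [6–8], and, for certain eccentricities of the Sitnikov problem, oscillatory sets of full dimension [9]. These works need an equilibrium that survives the perturbation. As far as we know, none of them determines how the entropy depends on the size of the perturbation.

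We shall remove all conditions on the perturbation at the equilibrium, and find the entropy to leading order. No invariant manifold of the equilibrium is used. The entropy is produced at a definite small distance from the loop, where the return map is close to a standard map. This approximation is Chirikov's idea [10], and it has been used heuristically for power-law periods by Petrosky [11] and Shevchenko [12].

In part **1** we justify the approximation and derive a lower bound. Part **2** gives the matching upper bound and the converse, part **3** the leading coefficient, and part **4** the case of an equilibrium at infinity. Each theorem is stated after the argument that proves it.

&nbsp;

**1.** Consider

$$\ddot x=-V'(x)+\epsilon g(x,\dot x,t,\epsilon),\qquad p=\dot x,\qquad H=\tfrac12p^2+V(x).\tag{1}$$

Here $V$ and $g$ are $C^\infty$, $\epsilon>0$ is small, and $g$ has period $2\pi$ in $t$ (other periods reduce to this one by rescaling time). We assume

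$$V(x)=-kx^\nu+O(x^{\nu+1}),\quad k>0,\ \nu\ge3;\qquad V<0\ \text{on }(0,b),\quad V(b)=0<V'(b).\tag{2}$$

Let $\chi$ be the unperturbed homoclinic solution with $\chi(0)=b$. The Melnikov function is

$$M(\theta)=\int_{-\infty}^{\infty}\dot\chi(t)\,g(\chi(t),\dot\chi(t),t+\theta,0)\,dt=M_-(\theta)+M_+(\theta),\tag{3}$$

where $M_\pm$ is the integral over $\pm t>0$. These functions are smooth for every $g$, because $\int|\dot\chi|\,dt=2b$.

Fix a small $\delta>0$, then a small $E_0>0$, and put $U=\{-\delta\le x\le b+\delta,\ |H|\le E_0\}$. Such sets form a basis of neighbourhoods of the loop. Let $\Lambda_\epsilon$ be the compact set of data at $t=0$ whose solutions stay in $U$ for all time. Let $h(\epsilon)$ be the topological entropy of the Poincaré map on $\Lambda_\epsilon$, divided by $2\pi$. We set

$$\alpha=\frac{\nu-2}{2\nu},\qquad \gamma=\frac{\alpha}{1+\alpha}=\frac{\nu-2}{3\nu-2},\qquad E_*=\epsilon^{1-\gamma},\tag{4}$$

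so that $E_*^\alpha=\epsilon/E_*=\epsilon^\gamma$. The letters $c,C$ denote positive constants independent of $\epsilon$, and $\asymp$ denotes equality up to such constants.

Besides the variational principle and Abramov's formula for the entropy of a suspension, we use three known facts.

**(R)** The entropy of an invariant measure is at most the mean sum of its positive Lyapunov exponents [13].

**(S)** Mark two opposite sides on rectangles $Q,Q'$. A map *stretches* $Q$ across $Q'$ if every path in $Q$ joining the marked sides has a subpath whose image lies in $Q'$ and joins its marked sides. If a map stretches $Q$ across itself through each of $N$ disjoint compact subsets, then all itineraries occur, on a compact invariant set of entropy at least $\log N$ [14].

**(K)** Let a smooth surface diffeomorphism $f$ have a compactly supported ergodic measure of entropy $h_0>\zeta>0$. Then there are a small rectangle $Q$ and arbitrarily large $l$ such that $f^l$ maps at least $e^{l(h_0-\zeta)}$ disjoint strips of $Q$ hyperbolically across $Q$. The resulting horseshoe can be taken arbitrarily near the support, with Lyapunov exponents larger than $h_0-\zeta$ in modulus [15].

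*The period.* For fixed $0<\eta\le\frac12$, let $Z_\eta$ be the set of energies with $\eta E_*\le|H|\le E_*/\eta$, where only $H<0$ is admitted if $\nu$ is even. Each such energy equals $V(a)$ for a unique $a$ with $|a|\asymp E_*^{1/\nu}$, taken positive if $\nu$ is even. We call $a$ an *inner* turning point, and turning points near $b$ *outer*. For $0\le s\le\delta$,

$$F(a,s):=-\int_0^1V'(a+vs)\,dv\asymp(|a|+s)^{\nu-1},\qquad|\partial_a^jF|\le C_j|a|^{-j}F.\tag{5}$$

The unperturbed period $T$ equals $2\int_0^\delta(2sF)^{-1/2}ds$ plus a smooth function of $a$. Differentiate under the integral, put $s=|a|v$, and use dominated convergence. This shows that

$$T(H)\sim T_0|H|^{-\alpha}\quad(H\to0^-),\qquad T_0=\frac{\sqrt2}{\nu}\,k^{-1/\nu}B\big(\alpha,\tfrac12\big),\tag{6}$$

and that this relation may be differentiated any number of times. Here $B$ is Euler's beta function. For odd $\nu$ and $H\to0^+$ the same holds with a constant larger than $T_0$, since the part $x>0$ alone contributes $B(\alpha,1/\nu)$ in place of $B(\alpha,\frac12)$.

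*From an inner to an outer turning point.* Take the solution of (1) with inner turning point $a$ at time $\tau$, where $V(a)=\epsilon y\in Z_\eta$. Follow it forward (upper signs) or backward (lower signs). Since $dH=\epsilon g\,dx$, at $x=a+s$ we have

$$p=\pm\sqrt{2s(F+\epsilon\bar g)},\qquad t=\tau+\int_0^s\frac{ds'}{p},\qquad\bar g(s)=\frac1s\int_0^sg(a+s',p,t,\epsilon)\,ds'.\tag{7}$$

Here $\epsilon/F=O(|a|\epsilon^\gamma)$. So the motion is monotone up to $x=a+\delta$, and its duration, which is $O(\epsilon^{-\gamma})$, differs from the unperturbed one by $O(|a|)$.

After a bounded further time the solution has an outer turning point, say at time $\theta$. For any small $\delta'$, the part $x<\delta'$ of $\int g\,dx$ is $O(\delta')$, and on the remaining part the solution approaches $\chi(t-\theta)$ as $\epsilon\to0$. Hence, uniformly,

$$\theta=\tau\pm\tfrac12T(\epsilon y)+o(1),\qquad H(\theta)/\epsilon=y\pm M_\mp(\theta)+o(1).\tag{8}$$

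These errors tend to zero together with all their derivatives in $(\tau,y)$. To see this, read (7) as a fixed point equation for $\bar g$ in a bounded ball of $C[0,\delta]$. We have $\partial_y^ja=O(|a|\epsilon^{j\gamma})$. By (5), each differentiation of $(F+\epsilon\bar g)^{\pm1/2}$ in $y$ therefore gains a factor $O(\epsilon^\gamma)$, and each differentiation in $\bar g$ gains $O(|a|\epsilon^\gamma)$. Since $t-\tau=O(\epsilon^{-\gamma})$, all derivatives of $p$, of $t$ and of the fixed point operator are bounded uniformly in $\epsilon$, and their first derivatives in $\bar g$ are $O(|a|)$.

By the implicit function theorem, $\bar g$ has uniformly bounded derivatives in $(\tau,y)$. So do $\theta$ and $H(\theta)/\epsilon$, because the remaining arc takes a bounded time and adds $\int pg\,dt$ to $H/\epsilon$. Thus the errors in (8) are small and have bounded derivatives of every order. By interpolation their derivatives are small.

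Conversely, take a solution from $\Lambda_\epsilon$ with $\eta E_*\le|H|\le E_*/\eta$ at some time, and follow it in the time direction in which $x$ decreases. Its energy changes by $O(\epsilon)$ while $x$ is monotone. As it cannot leave $U$, it reaches an inner turning point. So it is one of the solutions just described, with $\eta/2$ in place of $\eta$. In particular its energy is negative if $\nu$ is even.

*The return map.* With the errors dropped, (8) defines two diffeomorphisms $(\tau,y)\mapsto(\theta,H/\epsilon)$. Their derivatives, and those of their inverses, are uniformly bounded. We may therefore invert the backward map and compose with the forward one. This gives the return map $R$ from one outer turning point to the next. For $H_0\in Z_\eta$ put

$$K=\epsilon T'(H_0),\qquad I=T(H_0)+K\Big[\frac{H-H_0}{\epsilon}-M_-(\theta)\Big].\tag{9}$$

By (6), $|K|\asymp1$ and $\epsilon^2T''=O(\epsilon^\gamma)$. So on the region $|H-H_0|\le\epsilon|\log\epsilon|^3$ the map $R$ differs by $o(1)$, in every $C^j$ norm, from

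$$S_K:\qquad I'=I+KM(\theta),\qquad\theta'=\theta+I'.\tag{10}$$

For $H_0<0$, eliminating $H_0$ from (6) and (9) gives

$$1/T(H_0)\sim T_0^{\gamma-1}(\alpha\epsilon/K)^\gamma.\tag{11}$$

For $H_0>0$ the same holds with $|K|$ and a smaller coefficient.

*The horseshoe.* Suppose that $M(\theta_1)M(\theta_2)<0$, with $\theta_1<\theta_2<\theta_1+2\pi$. Fix $K$ with $K|M(\theta_i)|>11\pi$ for $i=1,2$, and choose $H_0<0$ accordingly. Let

$$Q=\{\theta_1\le\theta\le\theta_2,\ |I-T(H_0)|\le5\pi\},$$

with the vertical sides marked. Along any path joining them, $I'$ passes from one side of the band $|I'-T(H_0)|\le5\pi$ to the other. On a subpath crossing this band, $\theta'$ covers the interval

$$[\theta_2+T(H_0)-5\pi+o(1),\ \theta_1+T(H_0)+5\pi-o(1)].$$

Its length exceeds $8\pi$. Hence $R$ stretches $Q$ across three consecutive translates $Q+(2\pi N',0)$, $N'=N-1,N,N+1$, where $N\asymp\epsilon^{-\gamma}$. The return times are $T(H_0)+O(1)$. By (S), Abramov's formula and (11), we obtain $h(\epsilon)\ge c\epsilon^\gamma$.

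&nbsp;

**2.** An upper bound must control every solution in $U$, including those that come arbitrarily close to the origin. We obtain it by estimating the linearized flow $\Phi(t,s)$.

*The energy changes slowly.* Let a solution from $\Lambda_\epsilon$ satisfy $|H|\le E$ during a time $t$, where $\epsilon\le E\le E_0$. Put $x_E=C_0E^{1/\nu}$, with $C_0$ so large that $|V(x)|\ge2E$ for $x_E/2\le|x|\le\delta$. Then $x>-x_E/2$. For odd $\nu$ this follows from $V\le H$. For even $\nu$ the force would otherwise expel the solution from $U$, in the future or in the past.

Moreover $|p|\asymp x^{\nu/2}$ for $x_E/2\le x\le b-\delta$, and $\ddot x\le-c$ for $x\ge b-\delta$. So the motion in $x\ge x_E$ consists of *excursions*, each going monotonically to an outer turning point and back. Consecutive excursions are separated by a time at least $cE^{-\alpha}$, so there are at most $C(1+tE^\alpha)$ of them. Between them $|x|\le x_E$ and $|p|\le CE^{1/2}$. Since $|\dot H|\le C\epsilon|p|$ and $\alpha<\frac12$, the energy varies by at most $C\epsilon(1+tE^\alpha)$.

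Choose a multiple $t_*$ of $2\pi$ with $t_*\sim\epsilon^{-\gamma}\log^2\epsilon$, and call a time interval of length $t_*$ a *block*. If $|H|$ reaches $\eta E_*$ on a block, the last estimate shows that its relative variation there is $O(\epsilon^\gamma\log^2\epsilon)$. For a given block put

$$E=\max(2\eta E_*,\max|H|),\qquad L=\epsilon E^{-1-\alpha},\qquad q=\min(1,\sqrt L).$$

Then $E^\alpha=\epsilon^\gamma L^{-\gamma}$ and $\epsilon/E\le q$. If $L<1$, then $|H|\ge E/2$ on the whole block. The constants $C$ in (12)–(15) below do not depend on $\eta$.

*An adapted norm.* On $U\setminus\{0\}$ define

$$r=(x^{2\nu}+p^4)^{1/(2\nu)},\qquad\rho=r^{\nu/2-1},\qquad(P_1,P_2)=\frac{(p,\ -r^{2-\nu}V')}{p^2+r^{2-\nu}V'^2}.$$

The denominator is $\asymp r^\nu$. Thus $P_1=O(r^{-\nu/2})$ and $P_2=O(r^{1-\nu})$. Differentiation in $x$ costs a factor $r^{-1}$, and differentiation in $p$ costs $r^{-\nu/2}$. Also $pP_1-V'P_2=1$.

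For a solution $\xi$ of the linearized equation put $u=P_1\xi+P_2\dot\xi$ and $w=V'\xi+p\dot\xi$. Then $\xi=pu-P_2w$ and $\dot\xi=-V'u+P_1w$, so

$$W:=\rho|u|+r^{-\nu}|w|\ \asymp\ |\xi|/r+|\dot\xi|/(r\rho).$$

Write $dg=g_x\xi+g_p\dot\xi$. Using the two partial derivatives of the identity $pP_1-V'P_2=1$, one finds

$$\dot w=\epsilon(g\dot\xi+p\,dg),\qquad\dot u=(\partial_xP_2-\partial_pP_1)\,w+\epsilon\big[g(\xi\,\partial_pP_1+\dot\xi\,\partial_pP_2)+P_2\,dg\big].\tag{12}$$

Consequently

$$|\dot w|\le C\epsilon r\rho W,\qquad|\dot u|\le Cr^{-\nu}|w|+C\epsilon r^{1-\nu}W.\tag{13}$$

Where $r^\nu\ge cE$ we use the norm

$$\mathcal N=|u|+\beta|w|,\qquad\beta=q/\epsilon+1/(\rho r^\nu).$$

There $W\le\rho\mathcal N$ and $|\dot r|\le Cr^{\nu/2}$, whence $|\dot\beta|\le Cr^{-\nu}$. So (13) and $\epsilon r^{-\nu}\le Cq$ give

$$\frac{\dot{\mathcal N}}{\mathcal N}\le C\Big[\frac1{\beta r^\nu}+\beta\epsilon r\rho^2\Big]\le C\Big[\min\Big(\rho,\frac{\epsilon}{qr^\nu}\Big)+qr^{\nu/2}\Big].\tag{14}$$

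On an excursion $r\asymp x$ and $dt\asymp x^{-\nu/2}|dx|$, apart from a bounded time near $b$, which contributes $O(q)$. With $x=x_Ev$, the integral of (14) over an excursion is thus at most

$$C\int_1^\infty\min\Big(1,\frac Lq\,v^{1-3\nu/2}\Big)\frac{dv}v+Cq\le C\log(1+\sqrt L).$$

Between excursions there are two cases.

- If $L<1$, then $r\asymp x_E$, and (14) is at most $C\sqrt L\,E^\alpha$.
- If $L\ge1$, we switch to the norm $\mathcal N_0=(|\xi|+|\dot\xi|/\rho_E)/(x_E\rho_E)$, where $\rho_E=x_E^{\nu/2-1}\asymp E^\alpha$. Since $|V''|+\epsilon\le C\rho_E^2$, it grows at a rate at most $CE^\alpha$. At $x=x_E$ we have $\beta\asymp1/(\rho r^\nu)$, hence $\mathcal N\asymp W/\rho\asymp\mathcal N_0$. So each switch costs a bounded factor.

Both norms are within a factor $\epsilon^{-C}$ of the Euclidean one. Counting the excursions, we conclude that for $s\le t$ in one block

$$\|\Phi(t,s)\|\le\epsilon^{-C}e^{\lambda(t-s)},\qquad\lambda=C\epsilon^\gamma L^{-\gamma}\log(1+\sqrt L).\tag{15}$$

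As $0<\gamma<\frac12$, the function $L^{-\gamma}\log(1+\sqrt L)$ is bounded and tends to zero at $0$ and at $\infty$. So always $\lambda\le C\epsilon^\gamma$. If the initial energy is outside $Z_\eta$, then $\lambda\le\vartheta(\eta)\epsilon^\gamma$, where $\vartheta(\eta)\to0$ as $\eta\to0$.

The top Lyapunov exponent of an invariant probability $\mathfrak m$ on $\Lambda_\epsilon$ has mean at most $t_*^{-1}\int\log\|\Phi(t_*,0)\|\,d\mathfrak m$. Since $|\log\epsilon|=o(\epsilon^\gamma t_*)$, (15) and (R) give $h(\epsilon)\le C\epsilon^\gamma$, for every $g$.

*The converse.* Suppose that $M\ge0$; the case $M\le0$ is symmetric. For a solution with initial energy in $Z_\eta$, let $\theta_i$ be its $O(\log^2\epsilon)$ outer turning times in $[0,t_*]$, and put $m=\sum_iM(\theta_i)/\log^2\epsilon$. By (8),

$$H(t_*)-H(0)=\epsilon\log^2\epsilon\,(m+o(1)).$$

Choose a smooth nondecreasing $\phi$ such that $\phi'$ has compact support in $\mathbb R\setminus\{0\}$ and $\phi'\ge1$ on $Z_\eta/E_*$. The last formula holds for any fixed $\eta$, so we may use it near the whole support of $\phi'$. Uniformly on $\Lambda_\epsilon$,

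$$\phi(H(t_*)/E_*)-\phi(H(0)/E_*)=\epsilon^\gamma\log^2\epsilon\,\big[\phi'(H(0)/E_*)\,m+o(1)\big].$$

The left side has $\mathfrak m$-integral zero. Hence, uniformly in $\mathfrak m$,

$$\int_{\{H\in Z_\eta\}}m\,d\mathfrak m=o(1).\tag{16}$$

A nonnegative smooth periodic function satisfies $M'^2\le CM$. So for fixed $0<\zeta<1$, in the norm $|d\theta|+|dI|/\zeta$, (10) gives

$$\log\|DR\|\le\zeta+C|M'(\theta)|/\zeta+o(1)\le C\big(\zeta+\zeta^{-3}M(\theta)\big)+o(1).$$

The two end pieces of the block, and the passage between the variables $(\theta,I)$ and $(x,p)$, cost a factor $\epsilon^{-C}$ by (15). Therefore

$$t_*^{-1}\log\|\Phi(t_*,0)\|\le C_\eta\,\epsilon^\gamma\big(\zeta+\zeta^{-3}m+o(1)\big)$$

for initial energy in $Z_\eta$. With (15), (16) and (R) we obtain $\limsup\epsilon^{-\gamma}h(\epsilon)\le2\vartheta(\eta)+C_\eta\zeta$. Letting $\zeta\to0$ and then $\eta\to0$ gives $h(\epsilon)=o(\epsilon^\gamma)$.

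*An example.* Take the potential $V=\frac12(x^6-x^4)$ of [1], with an external force and linear friction:

$$\ddot x=2x^3-3x^5+\epsilon(\sin\omega t-\Gamma\dot x).\tag{17}$$

Both terms of the perturbation violate the conditions of [1]. Here $\nu=4$ and $\chi=(1+t^2)^{-1/2}$, and

$$M(\theta)=-2\omega\,\mathrm K_0(\omega)\cos\omega\theta-\pi\Gamma/8,$$

where $\mathrm K_0$ is the modified Bessel function. So $h(\epsilon)\asymp\epsilon^{1/5}$ exactly when $|\Gamma|<16\,\omega\,\mathrm K_0(\omega)/\pi$.

Together with (K), the arguments of parts **1** and **2** prove the following.

**Theorem 1.** *Let $V$ satisfy (2), let $g$ be any smooth periodic perturbation, and let $\gamma=(\nu-2)/(3\nu-2)$.*

*(a) If $M$ takes both signs, then for all small $\epsilon$*

$$c\,\epsilon^\gamma\le h(\epsilon)\le C\epsilon^\gamma,$$

*and the Poincaré map has hyperbolic horseshoes in $U$ with entropy of this order. There are an interval $J$ of length less than $2\pi$ and an integer $N\asymp\epsilon^{-\gamma}$ with the following property. For every sequence of integers $(m_i)_{i\in\mathbb Z}$ with $m_{i+1}-m_i\in\{N-1,N,N+1\}$, some solution in $U$ has its successive outer turning times in $J+2\pi m_i$.*

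*(b) If $M$ does not take both signs, then $h(\epsilon)=o(\epsilon^\gamma)$.*

&nbsp;

**3.** Now let $M(\theta)=A\sin(\theta+\theta_0)$ with $A>0$. This holds for every $g=f(x,\dot x)\sin t$ with $M\not\equiv0$. Rescaling $\epsilon$ and shifting time, we may assume $M=\sin\theta$. Then $S_K$ is the standard map, $S_{-K}$ is conjugate to $S_K$, and orbits satisfy $\Delta^2\theta_n=K\sin\theta_n$, where $\Delta^2$ is the second difference.

Let $h_S(K)$ be the entropy of $S_K$ on the torus, and define $\ell(K)>0$ by $2\cosh\ell=2+K$. For $K>0$ and integers $m\ge1$,

$$h_S(K)\le\ell(K),\qquad h_S(K)\ge\log(2m+1)\quad\text{if }K>\pi(m+2).\tag{18}$$

The first bound follows from (R), since variations satisfy $|\Delta^2\xi_n|\le K|\xi_n|$.

The second is the anti-integrable construction of [16]. Given integers $j_n$ with $|\Delta^2j_n|\le m$, we look for an orbit $\theta_n=\pi j_n+\xi_n$, that is, for a solution of

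$$\xi_n=(-1)^{j_n}\arcsin\big[(\pi\Delta^2j_n+\Delta^2\xi_n)/K\big].$$

The Schauder–Tychonoff theorem provides one in $[-\frac\pi2,\frac\pi2]^{\mathbb Z}$. The $|\xi_n|$ stay uniformly below $\pi/2$, so the symbols $\Delta^2j_n$ depend continuously on the point of the torus. This gives a factor map onto the full shift on $2m+1$ symbols.

The function $h_S$ is upper semicontinuous [17], and $\ell(K)/K^\gamma$ tends to zero at $0$ and at $\infty$. So we may define

$$\kappa_\nu=\max_{K>0}\frac{h_S(K)}{K^\gamma}\in(0,\infty).\tag{19}$$

By (11), this is the natural candidate for the coefficient. There is one obstacle. A horseshoe on the torus may drift in $I$, and then the corresponding solutions of (1) leave the optimal energy. We first show that the drift can be cancelled.

*A numerical inequality.* We claim that

$$Y:=\tfrac12\ell(3.3K)<\kappa_\nu K^\gamma\qquad\text{for all }K>0.\tag{20}$$

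Put $K=16\pi v$. By (18) with $m=14$, $\kappa_\nu K^\gamma\ge v^\gamma\log29>3.36\,v^\gamma$. Recall that $\frac17\le\gamma<\frac13$.

- For $v\le1$, use $3.3K/4=\sinh^2Y\ge Y^2+Y^4/3\ge2Y^3/\sqrt3$. This gives $Y\le3.31\,v^{1/3}$.
- For $v=e^z\ge1$, use $e^{2Y}\le2+3.3K\le168v$. This gives $Y\le2.57+z/2<3.36\,(1+z/7+z^2/98)\le3.36\,v^{1/7}$.

This proves (20).

*Cancelling the drift.* Let $K$ attain the maximum in (19), write $S=S_K$, and fix a small $\zeta>0$. Apply (K) on the torus. On the cylinder ($\theta$ mod $2\pi$, $I\in\mathbb R$) the rectangle $Q$ lifts to $Q_j=Q+(0,2\pi j)$, and $S^l$ sends each strip of $Q_j$ to some $Q_{j+d}$ with $|d|\le Cl$. For large $l$, therefore, $N\ge e^{l(h_S(K)-2\zeta)}$ strips share the same $d$. If $d=0$ there is no drift. Suppose $d\ne0$.

Let $z$ be the fixed point of $S^l$ on the torus in one of these strips. By (K) and (20), its Lyapunov exponent exceeds $Y$. We claim that the unstable manifold of some iterate of $z$ crosses a line $\theta\in\pi\mathbb Z$.

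Let $\varphi:[-1,1]\to W^u(z)$ be a regular arc with $\varphi(0)=z$, and let $\theta_n(s)$, $s\in\mathbb R$, be the lifted angle of $S^n\varphi(\sin s)$. If there were no crossing, each $\theta_n$ would take values in an interval of length $\pi$. The Landau–Hadamard inequality $\|f'\|^2\le2\|f\|\,\|f''\|$ for sup norms on $\mathbb R$ would then give $\|\theta_n'\|^2\le\pi\|\theta_n''\|$. Hence

$$|\Delta^2\theta_n''|=K\,|\theta_n''\cos\theta_n-\theta_n'^2\sin\theta_n|\le K\sqrt{1+\pi^2}\,\|\theta_n''\|\le3.3K\|\theta_n''\|.$$

Summing twice and comparing with the corresponding linear recurrence gives $\|\theta_n''\|\le Ce^{2Yn}$. So $|\theta_n'(0)|\le Ce^{Yn}$, contradicting the size of the exponent. The claim follows.

The involution $\mathcal I(\theta,I)=(-\theta,I+K\sin\theta)$ conjugates $S$ to $S^{-1}$, fixes the lines $\theta\in\pi\mathbb Z$, and commutes with vertical translations. In the coordinates $\theta$ and $I+\frac K2\sin\theta$ it is a reflection. Near a crossing point, the analytic unstable curve just found is the graph of a continuous function $f$ of the distance $\sigma$ from the line. Its mirror image is the graph of $f(-\sigma)$, and lies on the stable manifold of an iterate of $\mathcal Iz$.

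The two curves do not coincide. Otherwise, by analyticity, they would form a saddle connection, that is, a compact arc on the torus invariant under $S^{2l}$. This is impossible, because on the cylinder its ends drift in opposite directions. So the curves have an isolated intersection, and they cross topologically, since $f(\sigma)-f(-\sigma)$ is odd.

Put $Q_j'=\mathcal IQ_j$, with the roles of its two pairs of sides exchanged. Then $S^l$ stretches $Q'_{j+d}$ across $Q'_j$ in $N$ ways. The topological crossing gives a further stretching, as in [8]: high iterates of a path crossing $Q$ contain arcs close to the unstable curve, and these arcs cross thin strips along the stable curve. Since the connecting orbit is symmetric under $\mathcal I$, a fixed iterate of $S$ stretches $Q_j$ across $Q'_j$, with the same index $j$. The same argument applied to $\mathcal Iz$ gives an iterate stretching $Q_j'$ across $Q_j$. For every $n$ the cycle

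$$Q_0\to Q_{nd}\to Q'_{nd}\to Q'_0\to Q_0$$

can thus be made in $N^{2n}$ ways, in $2nl+O(1)$ iterates.

In either case, (S) and (K) give a compact hyperbolic horseshoe of $S$ *on the cylinder* with entropy at least $h_S(K)-4\zeta$. Translate it vertically by a multiple of $2\pi$ close to $T(H_0)$. By (10) and structural stability it persists for $R$. Abramov's formula and (11) then give

$$\liminf_{\epsilon\to0}\epsilon^{-\gamma}h(\epsilon)\ge\kappa_\nu T_0^{\gamma-1}\alpha^\gamma.\tag{21}$$

*The reverse inequality.* We use the following consequence of Yomdin's reparametrization lemma [17], in its iterated form [18].

**(Y)** For each $j$ there is a constant $c_j$ with this property. Let $f_1,\dots,f_n$ map the disc of radius $2$ into $\mathbb R^2$, with derivatives of orders $1,\dots,j$ bounded by $B_0\ge1$, and let $0<\sigma<1$. The points whose successive images $f_i\circ\dots\circ f_1$, $0\le i\le n$, all lie in the unit disc can be divided into at most $c_j\sigma^{-2}(c_jB_0^{5/j})^n$ sets, all of whose successive images have diameter at most $\sigma$.

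First note that (15) is stable. If a second solution stays within $\epsilon^{C+1}$ of a solution from $\Lambda_\epsilon$, their difference solves a linear equation whose coefficients are changed by $O(\epsilon^{C+1})$. Since $\epsilon t_*\to0$, variation of constants and Gronwall's inequality show that (15) holds, with an extra factor $2$, for this difference and for the linearized flow of the second solution.

Let $G$ be the flow map over a time $t_1\sim\epsilon^{-\gamma}|\log\epsilon|$ which is a multiple of $2\pi$. Fix $j$. Within a distance $\epsilon^{C'}$ of $\Lambda_\epsilon$ we then have $\|DG\|\le\epsilon^{-C}$, with $C$ independent of $j$. Solving the higher variational equations by variation of constants gives $\|D^iG\|\le\epsilon^{-C_j}$ for $i\le j$, where we may take $C_j>C'$. After rescaling discs of radius $\varrho=\epsilon^{C_j}$ along an orbit, (Y) applies to $G$ with $B_0=\epsilon^{-C}$.

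Let $\mathcal C$ be the least number of sets covering $\Lambda_\epsilon$ whose diameters stay below $\varrho$ for $0\le t\le t_*$. Concatenating such covers over successive blocks, and subdividing by (Y), we get

$$h(\epsilon)\le t_*^{-1}\log\mathcal C+(C/j+o(1))\,\epsilon^\gamma.\tag{22}$$

Any power of $1/\epsilon$ in $\mathcal C$ contributes only $o(\epsilon^\gamma)$.

By the stability of (15), the points with energy outside $Z_\eta$ are covered by $\epsilon^{-C''}\exp(2\vartheta(\eta)\epsilon^\gamma t_*)$ admissible sets, namely their intersections with sufficiently small discs.

Describe each remaining point by its last outer turning point before $t=0$. Cover these data by polynomially many small discs in the variables $(\theta,H/\epsilon)$. On each disc choose $H_0$, and hence $K$, as in (9). The values of $K$ lie in a compact set depending on $\eta$. During the block there are at most $n=(1+o(1))t_*/T(H_0)$ returns, all in the region where (10) holds. Fix $\zeta>0$ and subdivide the disc twice.

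1. The first derivative of $R$ has a uniform bound $B_1\ge1$, and its higher derivatives are also uniformly bounded. Choose $j'$ and then $l$ with $c_{j'}B_1^{5l/j'}\le e^{\zeta l}$, and apply (Y) to $R^l$ on small discs. This gives $\sigma_0<1/B_1$, independent of $\epsilon$, with the following property. A set whose first $n$ images have diameter at most $\sigma_0$ splits into $C\sigma^{-2}e^{\zeta n}$ sets whose first $n$ images have diameter at most $\sigma$.

2. By (19) and the definition of entropy, for some $l'$ the torus has a cover by at most $\exp[l'(\kappa_\nu|K|^\gamma+\zeta)]$ sets whose first $l'$ images under $S_K$ have diameter less than $\sigma_0/2$. By compactness, finitely many such covers serve for all our $K$, with $2\zeta$ in place of $\zeta$. By (10) they serve for $R$, with diameter $\sigma_0$ modulo $2\pi\mathbb Z^2$. Concatenating them divides the disc into $C\exp[n(\kappa_\nu|K|^\gamma+2\zeta)]$ sets as in item 1. (Orbits that start close and remain $\sigma_0$-close modulo $2\pi\mathbb Z^2$ remain close in the plane, because $B_1\sigma_0<1$.)

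Take $\sigma$ to be a sufficiently high power of $\epsilon$. Two solutions in the same final set are $O(\sigma)$-close at each outer turning time. By the stability of (15) they remain $\varrho$-close until the next one. So the points with energy in $Z_\eta$ are covered by at most $\epsilon^{-C''}\max_K\exp[n(\kappa_\nu|K|^\gamma+3\zeta)]$ admissible sets. By (11) and (22),

$$\limsup_{\epsilon\to0}\epsilon^{-\gamma}h(\epsilon)\le\max\big(\kappa_\nu T_0^{\gamma-1}\alpha^\gamma+C_\eta\zeta,\ 2\vartheta(\eta)\big)+C/j.$$

Fix $\eta$ small, and let $\zeta\to0$ and $j\to\infty$. This gives the reverse of (21).

For example, (17) with $\omega=1$ and $\Gamma=0$ has

$$h(\epsilon)\sim2\kappa_4\,B(\tfrac14,\tfrac12)^{-4/5}\big(\tfrac12\mathrm K_0(1)\,\epsilon\big)^{1/5},$$

and (18), with $m=80$, gives $1.67<\kappa_4<1.85$. Restoring the amplitude $A$, we have proved:

**Theorem 2.** *Under the hypotheses of Theorem 1, suppose that $M(\theta)=A\sin(\theta+\theta_0)$ with $A>0$. Then*

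$$\lim_{\epsilon\to0}\frac{h(\epsilon)}{\epsilon^\gamma}=\kappa_\nu\,T_0^{\gamma-1}(\alpha A)^\gamma,$$

*with $\alpha,\gamma$ as in (4) and $T_0$ as in (6). The constant $\kappa_\nu$, given by (19), depends only on $\nu$.*

&nbsp;

**4.** Finally, let the equilibrium be at infinity. Assume that $V<0$ on $\mathbb R$ and that

$$V(x)\sim-k|x|^{-\mu}\quad(|x|\to\infty),\qquad k,\mu>0,\tag{23}$$

where this relation may be differentiated twice. With $r=1+|x|$, assume that, uniformly for bounded $p$ and small $\epsilon$,

$$|g|+|g_p|+r|g_x|\le Cr^{-n}\qquad\text{for some }n>1.\tag{24}$$

The corresponding condition in [1] is $n>2+\mu$. Decreasing $n$ if necessary, we may suppose $n\le1+\mu$.

There are two parabolic solutions, one in each direction, passing through $x=0$ at $t=0$. By (3) they define two Melnikov functions, and we suppose that each takes both signs. Put $\alpha=\frac12+\frac1\mu$, which is (4) with $\nu=-\mu$, and again $\gamma=\alpha/(1+\alpha)$ and $E_*=\epsilon^{1-\gamma}$.

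*Lower bound.* We use the section $x=0$. Consider a trip to a turning point $a>0$ and back; the other side is analogous. Its unperturbed duration is

$$T=2a\int_0^1[2(V(a)-V(av))]^{-1/2}\,dv.$$

Dominated convergence, before and after differentiating, gives $T\sim T_1|H|^{-\alpha}$ and $T'\sim\alpha T_1|H|^{-\alpha-1}$ as $H\to0^-$, for a constant $T_1>0$.

For $-H\asymp E_*$ we have $a\asymp E_*^{-1/\mu}$, so $T\asymp a^{1+\mu/2}$ and $\epsilon a^{1+3\mu/2}\asymp1$. Along the perturbed trip,

$$\tfrac12p^2=V(a)-V(x)+O\Big(\epsilon\int_x^ar^{-n}dx\Big),\qquad V(a)-V(x)\ge c\int_x^ar^{-\mu-1}dx.$$

The relative error in $p$ is therefore $O(\epsilon a^{1+\mu-n})$, and the error in the duration is $O(a^{1-n})=o(1)$. The energy increments converge to the Melnikov integrals by (24) and dominated convergence.

Thus (8) holds in the uniform norm. So does (10) for $H-H_0=O(\epsilon)$, with the two Melnikov functions, and the two durations $T(H_0)$, used alternately. The argument of part **1** now applies to two rectangles, one for each direction of crossing. Each is stretched across three translates of the other, which gives entropy at least $c\epsilon^\gamma$. Given $D>0$, a large enough $K$ places these solutions in the layer $|H|\le DE_*$.

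*Upper bound.* Let $|H|\le E=DE_*$ for all time. Put $x_E=c_0E^{-1/\mu}$, with $c_0$ so small that $|V|\ge2E$ for $|x|\le x_E$, and put $\rho=r^{-1-\mu/2}$. Each passage through $|x|\le x_E$ is monotone, has $|p|\asymp r^{-\mu/2}$, and lasts a time $\asymp\epsilon^{-\gamma}$.

On a passage take $P_1=1/p$ and $P_2=0$ in (12). Then (13) holds with $\nu=-\mu$ and with $\epsilon r^{-n}$ in place of $\epsilon$. Since $\epsilon r^\mu\le C\rho$ there, the norm $\mathcal N=|u|+|w|/\epsilon$ satisfies $W\le C\rho\mathcal N$ and

$$\dot{\mathcal N}/\mathcal N\le C(\epsilon r^\mu+r^{1-n}\rho^2).$$

With $dt\asymp r^{\mu/2}|dx|$, the integral over a passage is at most $C\epsilon x_E^{1+3\mu/2}+C\le C$.

For $|x|\ge x_E$ use the norm $\mathcal N_0$ of part **2**, with $\rho_E=x_E^{-1-\mu/2}\asymp\epsilon^\gamma$. It is comparable to $\mathcal N$ at $|x|=x_E$. It grows at a rate at most $C\rho_E$, because $|V''|+\epsilon|g_x|\le C\rho_E^2$ and $\epsilon|g_p|\le C\rho_E$. So all Lyapunov exponents are at most $C\epsilon^\gamma$, and (R) applies.

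The Sitnikov problem with eccentricity $\epsilon$ has $V=-(x^2+\frac14)^{-1/2}$, $\mu=1$ and $n=4$. Its Melnikov functions are nonzero multiples of $\sin\theta$ [6, 7]. We have proved:

**Theorem 3.** *Assume (23) and (24), and suppose that both Melnikov functions take both signs. Let $\gamma=(\mu+2)/(3\mu+2)$ and $D>0$. Let $h_D(\epsilon)$ be the supremum of the entropies, per unit time, of the compact invariant sets whose solutions satisfy $|H|\le D\epsilon^{1-\gamma}$ for all time. Then $h_D(\epsilon)\asymp\epsilon^\gamma$ as $\epsilon\to0$. In particular, in the Sitnikov problem each layer $|H|\le D\epsilon^{2/5}$ carries entropy of exact order $\epsilon^{3/5}$.*

Some questions are not settled here. We do not know whether the limit in Theorem 2 exists when $M$ has several harmonics or a nonzero mean, since our proof uses the reflection symmetry and the explicit form of the standard map. In the Sitnikov problem we have not estimated the entropy of the resonances outside the layer. Finally, we make no claim about orbits asymptotic to the equilibrium, which for a general $g$ need not exist.

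&nbsp;
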